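\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}
\usepackage[T1]{fontenc}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathds R}
\newcommand{\Z}{\mathds Z}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\LL}{\mathscr L}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Gradient Estimates for Operators of Arbitrary Variable Order]
{Gradient Estimates and Optimal Regularity for Non-Local Operators of Arbitrary Variable Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator
$$Lf(x)=\int\big(f(x+z)-f(x)-\<\nabla f(x),z\>\I_{\{|z|\le1\}}\big)\frac{n(x,z)}{|z|^{d+\alpha(x)}}\,dz$$
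with coefficients that are only Borel measurable in $x$. Suppose that $n$ is continuous at $z=0$, uniformly in $x$, and that the drift is subcritical. We prove that the semigroup of every associated strong Markov process maps bounded functions into $C^\beta$ for all $\beta<\alpha_0:=\inf\alpha$. In particular, gradient estimates hold whenever $\alpha_0>1$, with no continuity of the order. The exponent $\alpha_0$ is optimal. For Bass's stable-like operator it is attained: the resolvent satisfies $\|(-\Delta)^{\alpha_0/2}R_\lambda f\|_\infty\le4\|f\|_\infty$ for $\lambda\ge1$, in every dimension. The proof rests on a maximum principle for a fractional derivative of the solution. We also show that, unlike for diffusions, the martingale problem with uniformly elliptic Borel coefficients may have no solution.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec1}

A jump process whose index of stability changes from place to place is described by an operator of the form
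\begin{equation}\label{op}
Lf(x)=\int_{\R^d\setminus\{0\}}\big(f(x+z)-f(x)-\<\nabla f(x),z\>\I_{\{|z|\le1\}}\big)J(x,z)\,dz,
\end{equation}
where $J(x,z)=n(x,z)|z|^{-d-\alpha(x)}$. The model case is the operator $-(-\Delta)^{\alpha(x)/2}$ of Bass \cite{B1}. If $\alpha(x)\ne\alpha(y)$, the jump kernels at $x$ and $y$ are not comparable at small scales, however close the two values are. For this reason, freezing the coefficients requires a modulus of continuity for $\alpha$.

Luo and Wang \cite{LW} asked which conditions on $\alpha$ and $n$ make the semigroup of $L$ regular. By a coupling method they obtained $\beta$-H\"older continuity for $\beta<1\wedge\inf\alpha$, when $n$ is uniformly continuous and $\alpha$ has modulus $o(1/\log(1/r))$. For $\inf\alpha>1$ they obtained Lipschitz continuity under stronger moduli. We show that Lipschitz continuity, and more, holds with \emph{no} regularity of the coefficients in $x$.

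For $0<r\le1$, set
$$b_r(x):=\int_{\{r<|z|\le1\}}z\,J(x,z)\,dz .$$

\paragraph{\textbf{Assumption (A)}}
\begin{itemize}
\item[(A1)] The functions $\alpha$ and $n$ are Borel measurable, $0<\alpha_0\le\alpha(x)\le\alpha_2<2$, and $0<c_1\le n(x,z)\le c_2$.
\item[(A2)] $\omega_1(r):=\sup_{x}\sup_{|z|\le r}|n(x,z)-n(x,0)|\to0$ as $r\to0$.
\item[(A3)] $\omega_2(r):=\sup_x\sup_{s\le r}s^{\alpha(x)-1}|b_s(x)|\to0$ as $r\to0$.
\end{itemize}

An \emph{$L$-process} is a strong Markov process $((\Pp^x)_{x\in\R^d},(X_t)_{t\ge0})$, with c\`adl\`ag paths in $\R^d$ and Borel transition function, such that $\varphi(X_t)-\int_0^tL\varphi(X_s)\,ds$ is a $\Pp^x$-martingale for all $x$ and all $\varphi\in C_b^2(\R^d)$.

\begin{remark}
(1) None of (A1)--(A3) compares the coefficients at two different points $x$. Condition (A2) is a small part of hypothesis (H3) in \cite{LW}.

(2) Condition (A3) holds if $n(x,z)=n(x,-z)$. It also follows from (A1) and (A2) if $\alpha_0>1$. Indeed, subtracting $n(x,0)$ and splitting the integral at $|z|=\varrho$ gives
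$$r^{\alpha(x)-1}|b_r(x)|\le C\omega_1(\varrho)+C(r/\varrho)^{\alpha_0-1},\qquad r<\varrho\le1.$$
These are the two cases emphasized in \cite{LW}. Hypothesis (H4) there also allows certain regular supercritical drifts, which we do not treat.

(3) We do not assume uniqueness for the martingale problem. If the coefficients are continuous in $x$, with no condition on the modulus, then an $L$-process exists; see \cite{St,K1}.
\end{remark}

Given an $L$-process, write
$$P_tf(x)=\Ee^xf(X_t),\qquad R_\lambda f=\int_0^\infty e^{-\lambda t}P_tf\,dt,\qquad f\in B_b(\R^d).$$
Let $[u]_\beta$ be the $\beta$-H\"older seminorm of $u$ if $0<\beta\le1$, and the $(\beta-1)$-H\"older seminorm of $\nabla u$ if $1<\beta<2$. Put $\rho(r)=\sup_{|x-y|\le r}|\alpha(x)-\alpha(y)|$, and for $0<t\le1$ define
$$\ell(t):=\begin{cases}1,&\text{if }\sup_{0<r<1}\rho(r)\log(1/r)<\infty,\\[1mm]
\big(\log(e/t)\big)^{6+8/\alpha_0},&\text{otherwise.}\end{cases}$$

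\begin{theorem}\label{main}
Assume {\bf(A)} and let $\beta\in(0,\alpha_0)$. There are constants $C,\lambda_0\ge1$ such that, for every $L$-process and every $f\in B_b(\R^d)$,
\begin{align}
[R_\lambda f]_\beta&\le C\lambda^{\beta/\alpha_0-1}\|f\|_\infty,&&\lambda\ge\lambda_0,\label{res}\\
[P_tf]_\beta&\le C\big(\ell(t)/t\big)^{\beta/\alpha_0}\|f\|_\infty,&&0<t\le1.\label{sem}
\end{align}
In particular, if $\alpha_0>1$, then $P_tf$ has a H\"older continuous gradient, and
$$\|\nabla P_tf\|_\infty\le C\big(\ell(t)/t\big)^{1/\alpha_0}\|f\|_\infty .$$
Moreover, near any point $x$, the function $P_tf$ is of class $C^{\beta'}$ for every $\beta'<\lim_{r\to0}\inf_{B(x,r)}\alpha$.
\end{theorem}

The constants depend only on $d$, $\beta$, $\alpha_0$, $\alpha_2$, $c_1$, $c_2$, $\omega_1$, $\omega_2$ and, when $\ell\equiv1$, on $\sup\rho(r)\log(1/r)$. The estimates therefore pass to limits of regularized problems. We do not claim that the power of the logarithm in $\ell$ is optimal.

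We now compare Theorem \ref{main} with earlier work. The Lipschitz estimate of \cite[Example 1.6]{LW} asks, roughly, for the modulus $o\big((\log\frac1r\,\log\log\frac1r)^{-2}\big)$ of $\alpha$ and for a logarithmic modulus of $n$. Theorem \ref{main} removes both conditions. Under hypotheses (H2) and (H3) of \cite{LW} and $\alpha_0>1$, it gives the rate $t^{-1/\alpha_0}$ with no logarithmic loss. The coupling approach was developed further in \cite{LiW}. For H\"older continuous coefficients there are heat kernel and gradient bounds \cite{CCW}, a general parametrix construction \cite{KKS}, and Schauder estimates \cite{K2}. For a fixed order, perturbative $C^{1,\epsilon}$ estimates are due to Caffarelli and Silvestre \cite{CS}. For a discontinuous order, Silvestre \cite{Si} proved that harmonic functions are H\"older continuous with a small unspecified exponent; see also \cite{BK}. To our knowledge, no gradient estimate and no optimal exponent was known for a measurable order, even for harmonic functions.

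For Bass's operator we reach the exponent $\alpha_0$ itself, with constants independent of the dimension and of $\alpha_2$. Fractional derivatives of bounded functions are understood as distributions.

\begin{theorem}\label{bass}
Let $L=-(-\Delta)^{\alpha(x)/2}$, where $\alpha:\R^d\to[\alpha_0,\alpha_2]\subset(0,2)$ is any Borel function. For every $L$-process, $f\in B_b(\R^d)$ and $\lambda\ge1$,
$$\|(-\Delta)^{\alpha_0/2}R_\lambda f\|_\infty\le4\|f\|_\infty .$$
If $\alpha_0>1$, then also
$$\|\nabla R_\lambda f\|_\infty\le\frac{2\,\Gamma((\alpha_0-1)/2)}{\sqrt\pi\,\Gamma(\alpha_0/2)}\,\lambda^{1/\alpha_0-1}\|f\|_\infty .$$
Moreover, $\|(-\Delta)^{\alpha_0/2}P_tf\|_\infty\le C\ell(t)t^{-1}\|f\|_\infty$ for $0<t\le1$, where $C$ may depend on $d$, $\alpha_0$, $\alpha_2$ and, when $\ell\equiv1$, on $\sup\rho(r)\log(1/r)$.
\end{theorem}

The spatial estimate is analytic and does not need a process. Let $L_x$ be the translation invariant operator with jump kernel $J(x,\cdot)$, so that $L\varphi(x)=L_x\varphi(x)$. For $u\in C_b(\R^d)$, sets $D,E\subset\R^d$ and a function $F$, we write
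$$L_E^-u\le F\quad\text{in }D$$
if $\inf_{x\in E}L_x\varphi(y)\le F(y)$ whenever $y\in D$, $\varphi\in C_b^2(\R^d)$, $\varphi\le u$ and $\varphi(y)=u(y)$.

\begin{theorem}\label{local}
Assume {\bf(A)}. Let $B=B(x_0,r)$ and $0<\beta<\inf_B\alpha$. If $u\in C_b(\R^d)$ satisfies $L_B^-u\le F$ and $L_B^-(-u)\le F$ in $B$ for a constant $F\ge0$, then
$$\|u\|_{C^\beta(B(x_0,r/2))}\le C(\|u\|_\infty+F),$$
with $C$ independent of $u$ and $F$.
\end{theorem}

This covers viscosity solutions of linear equations, and of Bellman--Isaacs equations in which the players choose the order. The next result shows that the exponent cannot be raised and that (A2) cannot be dropped.

\begin{proposition}\label{sharp}
\begin{itemize}
\item[(1)] Let $d\ge2$, $0<\alpha_0<\alpha_2<2$, $\beta\in(\alpha_0,2)$ and $t>0$. There is no constant $C$ such that $[P_tf]_\beta\le C\|f\|_\infty$ for all $f\in B_b(\R^d)$ and all operators $-(-\Delta)^{\alpha(x)/2}$ with smooth $\alpha:\R^d\to[\alpha_0,\alpha_2]$.
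\item[(2)] Let $\alpha$ be constant and $0<\gamma<\alpha$. There are an operator satisfying {\rm(A1)} and {\rm(A3)}, and a function $u$ satisfying the inequalities of Theorem $\ref{local}$ in $B(0,1)$, such that $u$ is not $C^\beta$ near $0$ for any $\beta>\gamma$.
\end{itemize}
\end{proposition}

It remains to ask whether an $L$-process always exists. For diffusions with bounded, uniformly elliptic Borel coefficients, Krylov \cite{Kr} proved that the martingale problem always has a solution. For jump operators with measurable coefficients, existence is usually taken as a hypothesis, as in \cite{BL,BK}. It has been proved for particular discontinuous coefficients in \cite{IW,K1}. It turns out that the hypothesis is needed.

\begin{theorem}\label{nonex}
Let $d\ge1$. For each of the following operators, the martingale problem has no solution, whatever the initial distribution.
\begin{itemize}
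\item[(1)] $L=-(-\Delta)^{\alpha(x)/2}$, where $\alpha=\alpha_2$ on a suitable closed set and $\alpha=\alpha_0$ on its complement. Here $0<\alpha_0<\alpha_2<2$ are arbitrary.
\item[(2)] The operator \eqref{op} with constant order $\alpha$ and a suitable Borel function $n$ that is even in $z$ and satisfies $|n-1|\le\varepsilon$. Here $\alpha\in(0,2)$ and $\varepsilon\in(0,1)$ are arbitrary.
\end{itemize}
\end{theorem}

Krylov's proof uses the Aleksandrov--Bakelman--Pucci estimate. Counterexamples to its non-local analogue were given recently in \cite{JX} and, for variable orders, in \cite{ABP}. Our construction in part (1) is close in spirit to the latter. The failure of that estimate does not by itself exclude solutions.

The idea behind Theorems \ref{main}--\ref{local} is the following. Coupling compares a function at two points, so it does not see exponents above one. We look instead at $w=(-\Delta)^{\gamma/2}u$ for a \emph{constant} $\gamma\le\alpha_0$. Formally,
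$$(-\Delta)^{\alpha(x)/2}u(x)=(-\Delta)^{(\alpha(x)-\gamma)/2}w(x).$$
No derivative falls on $\alpha$, and the operator on the right obeys the maximum principle. This bounds $w$. To treat a general $n$ and non-smooth $u$, we reformulate the idea as a pointwise condition: a fixed kernel should be a subsolution of every $L_x$ away from its pole. Conditions of this type go back to Landis \cite{La} for second order equations, where the kernel serves as a barrier. Here it is used to factor the resolvent.

Section \ref{sec2} constructs the kernel and proves the maximum principle. Section \ref{sec3} contains the proofs of the results above, including the time regularity needed to pass from the resolvent to the semigroup.

\section{Reference Kernel and Maximum Principle}\label{sec2}

Fix $\gamma\in(0,2)$ and put $b=\gamma/2$. The reference operator is the Fourier multiplier
$$A:=1+(1-\Delta)^{\gamma/2}.$$
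It acts on tempered distributions, and $A1=2$. Its kernel is smooth and rapidly decreasing away from the origin.

Let $p_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/(4t)}$. Let $\pi_\sigma(t)$ be the probability density with Laplace transform $e^{-\sigma s^b}$, so that $\int_0^\infty\pi_\sigma(t)\,d\sigma=t^{b-1}/\Gamma(b)$. For $N\ge0$, the function
$$g_N(t)=e^{-t}\int_0^\infty e^{-(1+N)\sigma}\pi_\sigma(t)\,d\sigma$$
has Laplace transform $(N+1+(1+s)^b)^{-1}$. Hence $(A+N)^{-1}$ is convolution with the positive function $\int_0^\infty g_N(t)p_t\,dt$, whose integral is $1/(N+2)$. For $N=0$ we call this function $G$:
\begin{equation}\label{G}
G=\int_0^\infty g_0(t)p_t\,dt,\qquad 0<g_0(t)\le\frac{e^{-t}t^{b-1}}{\Gamma(b)}.
\end{equation}
The bound $|\nabla^kp_t(y)|\le C_kt^{-(d+k)/2}e^{-|y|^2/(8t)}$ gives three properties.
\begin{itemize}
\item[(G1)] $G$ is positive, integrable and radially decreasing, so $G(y)\le C|y|^{-d}$. It is smooth away from $0$, and $G$ and its derivatives decay exponentially at infinity.
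\item[(G2)] $|\nabla^kG(y)|\le C|y|^{\gamma-d-k}$ for $k=1,2$.
\item[(G3)] $[G*w]_\beta\le C\|w\|_\infty$ for $0<\beta<\gamma$, because $[p_t*w]_\beta\le Ct^{-\beta/2}\|w\|_\infty$.
\end{itemize}
For $m\ge1$, let $G_m(y)=m^dG(my)$. This is the kernel of the inverse of $A_m:=1+(1-m^{-2}\Delta)^{\gamma/2}$.

The first lemma is a computation with complete Bernstein functions, in the sense of \cite{SSV}.

\begin{lemma}\label{pos}
Let $\gamma\le\alpha<2$ and $\kappa\in[0,1]$. There is a continuous function $k_{\alpha,\kappa}\ge0$ on $\R^d\setminus\{0\}$ such that
\begin{equation}\label{LK}
(\kappa+|\xi|^\alpha)\widehat G(\xi)=\frac\kappa2+\int(1-\cos\<\xi,y\>)k_{\alpha,\kappa}(y)\,dy .
\end{equation}
Consequently,
\begin{equation}\label{subsol}
-(-\Delta)^{\alpha/2}G-\kappa G=k_{\alpha,\kappa}\ge0\quad\text{on }\R^d\setminus\{0\}.
\end{equation}
If $\gamma<\alpha_0$ and $R>0$, then $k_{\alpha,0}(y)\ge c|y|^{\gamma-\alpha-d}$ for $0<|y|\le R$, with $c>0$ independent of $\alpha\in[\alpha_0,\alpha_2]$.
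\end{lemma}

\begin{proof}
Put $a=\alpha/2$ and
$$\Phi(s)=\frac{\kappa+s^a}{1+(1+s)^b},$$
so that the left side of \eqref{LK} is $\Phi(|\xi|^2)$. The function $\Phi$ is holomorphic off $(-\infty,0]$ and continuous up to each side of the cut. It is $O(|s|^{a-b})$ at infinity. Cauchy's formula for $(\Phi(s)-\Phi(0))/s$ gives
$$\Phi(s)-\frac\kappa2=\int_0^\infty\frac{s\,\eta(\sigma)}{\sigma(\sigma+s)}\,d\sigma,\qquad
\eta(\sigma):=\frac1\pi\,\mathrm{Im}\,\Phi(-\sigma+\ii0).$$

We claim that $\eta\ge0$. For $\sigma\le1$ the denominator of $\Phi$ is positive, so this is clear. For $\sigma>1$, put $v=(\sigma-1)^b$. Then
$$\pi|1+ve^{\ii\pi b}|^2\eta(\sigma)=\sigma^a\sin\pi a+v\sigma^a\sin\pi(a-b)-\kappa v\sin\pi b .$$
This is non-negative, since $\sigma^a\ge\kappa v$, $v\sigma^a\ge\kappa v$ and $\sin\pi b\le\sin\pi a+\sin\pi(a-b)$.

With $\nu(t)=\int_0^\infty e^{-\sigma t}\eta(\sigma)\,d\sigma$ we obtain
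$$\Phi(s)=\frac\kappa2+\int_0^\infty(1-e^{-st})\nu(t)\,dt.$$
Thus \eqref{LK} holds with $k_{\alpha,\kappa}=\int_0^\infty p_t\,\nu(t)\,dt$. By \eqref{LK}, the distribution $(\kappa+(-\Delta)^{\alpha/2})G$ equals $-k_{\alpha,\kappa}$ away from the origin. This is \eqref{subsol}.

Finally let $\kappa=0$ and $\gamma<\alpha_0\le\alpha\le\alpha_2$. The formula for $\eta$ gives $\eta(\sigma)\ge c\sigma^{a-b}$ for $\sigma\ge2$. Hence $\nu(t)\ge ct^{b-a-1}$ for $t\le R^2$. Integrating $p_t(y)\nu(t)$ over $|y|^2/2\le t\le|y|^2$ gives the lower bound.
\end{proof}

The lower bound has exactly the size needed to absorb the anisotropic part of the kernel. We shall use that, for $0<r\le1$,
\begin{equation}\label{recentre}
\begin{split}
L_x\varphi(y)&=\int\big(\varphi(y+z)-\varphi(y)-\<\nabla\varphi(y),z\>\I_{\{|z|\le r\}}\big)J(x,z)\,dz\\
&\quad-\<b_r(x),\nabla\varphi(y)\>.
\end{split}
\end{equation}

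\begin{proposition}\label{key}
Assume {\bf(A)} and let $\gamma<\alpha_0$. There are $\kappa_0>0$ and $m_0\ge1$ such that, for all $m\ge m_0$ and $x\in\R^d$,
$$L_xG_m\ge\kappa_0m^{\alpha_0}G_m\quad\text{on }\R^d\setminus\{0\}.$$
\end{proposition}

\begin{proof}
Fix $x$ and write $\alpha=\alpha(x)$. All constants below are independent of $x$. By \eqref{recentre} and scaling, $L_xG_m(y/m)=m^{d+\alpha}I(y)$, where, for any $\varrho\in(0,m]$,
$$I(y)=\int\big(G(y+z)-G(y)-\<\nabla G(y),z\>\I_{\{|z|\le\varrho\}}\big)\frac{n(x,z/m)}{|z|^{d+\alpha}}\,dz-\<v_\varrho,\nabla G(y)\>.$$
Here $v_\varrho=m^{1-\alpha}b_{\varrho/m}(x)$, so that $|v_\varrho|\le\omega_2(\varrho/m)\varrho^{1-\alpha}$. It suffices to prove $I\ge\kappa_0G$ for large $m$.

(1) \emph{Large $|y|$.} Take $\varrho=1$ and $|y|\ge3$. The term $G(y+z)$ is non-negative, and its integral over $|y+z|\le1$ contributes at least $c|y|^{-d-2}$. The integral over $|z|\le1$ and the terms containing $G(y)$ or $\nabla G(y)$ are exponentially small by (G1). So there is $R\ge3$, independent of $m$, such that $I(y)\ge G(y)$ for $|y|\ge R$.

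(2) \emph{The range $0<|y|\le R$.} Take $\varrho=|y|/2$ and $m\ge R$. By (G2), the drift term is at most $C\omega_2(R/m)|y|^{\gamma-\alpha-d}$ in absolute value.

If $n(x,z/m)$ is replaced by $n(x,0)$, the integral becomes a multiple of $-(-\Delta)^{\alpha/2}G(y)$, with a factor bounded below by a positive constant. By Lemma \ref{pos}, it is then at least $c|y|^{\gamma-\alpha-d}$.

To estimate the error of this replacement, write $z=|y|z'$ and $e=y/|y|$. By (G2) and radial symmetry, the bracket in the integral is bounded in absolute value by $C|y|^{\gamma-d}H(z')$, where
$$H(z')=\begin{cases}|z'|^2,&|z'|\le1/2,\\[1mm]
\big|\int_1^{|e+z'|}s^{\gamma-d-1}\,ds\big|,&|z'|>1/2.\end{cases}$$
Since $0<\gamma<\alpha_0$, the function $H(z')(|z'|^{-d-\alpha_0}+|z'|^{-d-\alpha_2})$ is integrable. The error is at most
$$C|y|^{\gamma-\alpha-d}\int H(z')\big(|z'|^{-d-\alpha_0}+|z'|^{-d-\alpha_2}\big)\,\omega_1(R|z'|/m)\,dz'.$$
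The last integral does not depend on $e$, and it tends to $0$ as $m\to\infty$ by (A2) and dominated convergence.

Hence $I(y)\ge\frac c2|y|^{\gamma-\alpha-d}$ for large $m$. By (G1), this is at least $\kappa_0G(y)$ on $0<|y|\le R$, for some $\kappa_0\in(0,1]$.
\end{proof}

We can now prove the maximum principle. The test function comes from the classical penalization of the obstacle problem for $A_m$.

\begin{theorem}\label{mp}
Assume {\rm(A1)}. Let $E\subset\R^d$, $m\ge1$ and $\lambda>0$, and suppose that
\begin{equation}\label{crit}
L_xG_m\ge\lambda G_m\quad\text{on }\R^d\setminus\{0\},\qquad x\in E.
\end{equation}
If $u\in C_b(\R^d)$ is non-negative and $L_E^-u\le\lambda u$ in $\R^d$, then $A_mu\ge0$ in the sense of distributions.
\end{theorem}

\begin{proof}
Fix $g\in C_c(\R^d)$ with $0\le g\le u$, and $N>0$. The map
$$h\mapsto N(A_m+N)^{-1}(g\vee h)$$
is a contraction, with ratio $N/(N+2)$, on the space of continuous functions vanishing at infinity. Its fixed point $h$ is non-negative and satisfies $A_mh=w$, where $w:=N(g-h)^+$. Thus $h=G_m*w$, with $w\ge0$ continuous and compactly supported.

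We claim that $h\le u$. Otherwise $h-u$ attains a maximum $\delta>0$ at some point $y_0$. Since $h(y_0)>u(y_0)\ge g(y_0)$, the function $w$ vanishes near $y_0$. So $h$ is smooth near $y_0$. By Fubini's theorem and \eqref{crit}, for every $x\in E$,
\begin{equation}\label{touch}
L_xh(y_0)=\int(L_xG_m)(y_0-y)w(y)\,dy\ge\lambda h(y_0)=\lambda u(y_0)+\lambda\delta .
\end{equation}
Choose $\zeta\in C_c^\infty$ with $0\le\zeta\le1$, equal to $1$ near $y_0$ and supported where $h$ is smooth. Choose $h_\epsilon\in C_b^2$ with $h-\epsilon\le h_\epsilon\le h$, and set
$$\varphi=\zeta h+(1-\zeta)h_\epsilon-\delta.$$
Then $\varphi\in C_b^2$, $\varphi\le u$ and $\varphi(y_0)=u(y_0)$. Also $|L_x\varphi(y_0)-L_xh(y_0)|\le C\epsilon$, uniformly in $x$. For small $\epsilon$, \eqref{touch} contradicts $L_E^-u\le\lambda u$. This proves the claim.

Since $G_m$ is bounded below on the support of $g$, the inequality $G_m*w(0)\le\|u\|_\infty$ gives
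$$\int(g-h)^+\,dy\le\frac{C_g\|u\|_\infty}{N}.$$
Let $g_k\to u$ locally uniformly, and choose $N_k$ so large that $\int(g_k-h_k)^+\,dy\le1/k$. Then $0\le h_k\le u$ and $h_k\to u$ in $L^1_{\rm loc}$, hence also as tempered distributions. As $A_mh_k\ge0$, we get $A_mu\ge0$.
\end{proof}

\section{Proofs}\label{sec3}

The first subsection proves the estimates in the space variable. The second deals with time regularity and completes the proofs of Theorems \ref{main} and \ref{bass}. The last two contain the counterexamples.

\subsection{Resolvent estimates and proof of Theorem \ref{local}}
Assume {\bf(A)} and fix an $L$-process. We use two standard facts. First, the jump measure of $X$ has compensator $J(X_s,z)\,dz\,ds$; see \cite[Theorem II.2.42]{JS}. We refer to this as the L\'evy system.

Second, let $\tau_r=\inf\{t:|X_t-X_0|>r\}$. For $0<r\le1$ and every bounded stopping time $\sigma$,
\begin{equation}\label{exit}
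\Pp^x(\tau_r\le\sigma)\le C\,\Ee^x\int_0^{\tau_r\wedge\sigma}r^{-\alpha(X_s)}\,ds .
\end{equation}
To see this, take a smooth $\chi\ge0$ with $\chi(0)=0$ and $\chi=1$ outside the open unit ball, and let $\varphi=\chi((\cdot-x)/r)$. By \eqref{recentre} and (A3), $|L\varphi(y)|\le Cr^{-\alpha(y)}$. Optional stopping gives \eqref{exit}.

The first part of the next proof is the oscillation argument of \cite{BL,BK,Si}.

\begin{lemma}\label{visc}
Let $f\in B_b(\R^d)$, $\lambda>0$ and $u=R_\lambda f$. Then $u$ is continuous, and $L_D^-u\le\lambda u-\inf f$ in $D$ for every open set $D$.
\end{lemma}

\begin{proof}
Fix $x_0$. Let $\underline u$ and $\overline u$ be the limits, as $r\to0$, of the infimum and the supremum of $u$ over $B(x_0,r)$. Suppose that $\underline u<\overline u$. After changing the sign of $f$ if necessary, there is a sequence $r\to0$ along which the set
$$E_r=\{y:3r<|y-x_0|<4r,\ u(y)\ge(\underline u+\overline u)/2\}$$
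fills at least half of the annulus.

Let $x\in B(x_0,r)$ and $Z=\Ee^x\int_0^{\tau_r}r^{-\alpha(X_s)}\,ds$. The L\'evy system gives $\Pp^x(X_{\tau_r}\in E_r)\ge cZ$. Hence $Z\le C$ and $\Ee^x\tau_r\le Cr^{\alpha_0}$. In particular $\tau_r<\infty$ almost surely, so $Z\ge c$ by \eqref{exit}. The L\'evy system also gives
$$\Pp^x(|X_{\tau_r}-x_0|\ge\sqrt r)\le Cr^{\alpha_0/2}Z.$$
By the strong Markov property, uniformly in $x\in B(x_0,r)$,
$$u(x)=\Ee^xu(X_{\tau_r})+O(r^{\alpha_0})\ge\underline u+c(\overline u-\underline u)-o(1).$$
This contradicts $\inf_{B(x_0,r)}u\le\underline u$. So $u$ is continuous.

Now let $\varphi\in C_b^2$ satisfy $\varphi\le u$ and $\varphi(y)=u(y)$, where $y\in D$. From
$$u(y)=\Ee^y\Big[e^{-\lambda t}u(X_t)+\int_0^te^{-\lambda s}f(X_s)\,ds\Big]$$
and the martingale property for $\varphi$, we get
$$\Ee^y\int_0^te^{-\lambda s}(L\varphi-\lambda\varphi+\inf f)(X_s)\,ds\le0 .$$
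Divide by $t$ and let $t\to0$. This gives $\liminf L\varphi(x_k)\le\lambda u(y)-\inf f$ for some sequence $x_k\to y$. By dominated convergence, $L_x\varphi(\cdot)$ is continuous at $y$ uniformly in $x$. So $L\varphi(x_k)-L_{x_k}\varphi(y)\to0$, and the assertion follows.
\end{proof}

Suppose that \eqref{crit} holds with $E=\R^d$. By Lemma \ref{visc}, Theorem \ref{mp} applies to the two functions $R_\lambda(\|f\|_\infty\pm f)$. As $A_m1=2$, it yields $2\|f\|_\infty/\lambda\pm A_mR_\lambda f\ge0$. We have therefore factored the resolvent:
\begin{equation}\label{factor}
R_\lambda f=G_m*w,\qquad \|w\|_\infty\le\frac2\lambda\|f\|_\infty .
\end{equation}

\begin{proof}[Proof of \eqref{res}]
Choose $\gamma\in(\beta,\alpha_0)$. For $\lambda\ge\lambda_0:=1\vee\kappa_0m_0^{\alpha_0}$, put $m=(\lambda/\kappa_0)^{1/\alpha_0}$. Proposition \ref{key} gives \eqref{crit}. By \eqref{factor}, (G3) and scaling,
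$$[R_\lambda f]_\beta\le Cm^\beta\lambda^{-1}\|f\|_\infty,$$
which is \eqref{res}.
\end{proof}

\begin{proof}[Proof of the resolvent estimates in Theorem $\ref{bass}$]
Take $\gamma=\alpha_0$ and $m=\lambda^{1/\alpha_0}\ge1$. By \eqref{subsol} with $\kappa=1$, away from the origin,
$$L_xG_m\ge m^{\alpha(x)}G_m\ge\lambda G_m.$$
So \eqref{factor} holds. Next use \eqref{LK} with $\alpha=\gamma$ and $\kappa=0$. Its left side tends to $1$ as $|\xi|\to\infty$, so $k_{\gamma,0}$ is a probability density and $(-\Delta)^{\gamma/2}G=\delta_0-k_{\gamma,0}$. Thus $(-\Delta)^{\gamma/2}G_m$ is a measure of total variation $2m^\gamma=2\lambda$. With \eqref{factor}, this gives the constant $4$.

For a unit vector $e$ we have $\|\partial_ep_t\|_{L^1}=(\pi t)^{-1/2}$. If $\alpha_0>1$, then \eqref{G} gives
$$\|\partial_eG_m\|_{L^1}\le m\,\frac{\Gamma(b-1/2)}{\sqrt\pi\,\Gamma(b)},$$
and the gradient bound follows from \eqref{factor}.
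\end{proof}

\begin{proof}[Proof of Theorem $\ref{local}$]
We may assume $\|u\|_\infty+F\le1$. Write $B_s=B(x_0,sr)$, and choose $\gamma\in(\beta,\inf_B\alpha)$. The proof of Proposition \ref{key} treats each $x$ separately. It therefore gives $m$ and $\lambda$ for which \eqref{crit} holds with $E=B$.

Take a smooth $\psi$ with $0\le\psi\le3$, $\psi=0$ on $B_{3/4}$ and $\psi=3$ outside $B_{7/8}$. Put
$$v=(u+1+\psi)\wedge3\ge0.$$
Let $\varphi\in C_b^2$ touch $v$ from below at $y$. If $v(y)=3$, then $\varphi$ has a global maximum at $y$, so $L_x\varphi(y)\le0$. Otherwise $y\in B$, and $\varphi-1-\psi$ touches $u$ from below at $y$. In both cases $\inf_{x\in B}L_x\varphi(y)\le C$. Theorem \ref{mp}, applied to $v+C/\lambda$, gives $A_mv\ge-2C/\lambda$ on $\R^d$.

The function $v-u-1$ is bounded and vanishes on $B_{3/4}$, so $A_m(v-u-1)$ is bounded on $B_{5/8}$. Hence $A_mu\ge-C$ on $B_{5/8}$. The same argument applies to $-u$. So $A_mu$ coincides on $B_{5/8}$ with a function $w$ satisfying $\|w\|_\infty\le C$.

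Let $\chi\in C_c^\infty(B(0,r/8))$ equal $1$ near $0$. Then $S=(1-\chi)G_m$ is a Schwartz function. On $B_{1/2}$,
$$u=(\chi G_m)*A_mu+S*A_mu=G_m*w-S*w+(A_mS)*u .$$
The first term is bounded in $C^\beta$ by (G3), and the other two are smooth with bounded derivatives.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{bass}}
As noted in \cite{LW}, regularity of a resolvent does not in general imply regularity of a non-symmetric semigroup. We bridge the gap by bounding the resolvent on the imaginary axis.

Let $\mathscr B_0$ be the Banach space of complex bounded Borel functions $f$ with $\|P_tf-f\|_\infty\to0$ as $t\to0$. It contains $R_\lambda f$ for every $f\in B_b(\R^d)$. On $\mathscr B_0$, $(P_t)$ is a strongly continuous contraction semigroup. Let $\LL$ be its generator. By Lemma \ref{visc}, every $u\in D(\LL)$ is continuous.

\begin{proposition}\label{imag}
There are constants $\theta_0$ and $C$ such that, for all $\theta\ge\theta_0$ and $u\in D(\LL)$,
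$$\|u\|_\infty\le\frac C\theta\Big(1+\rho(2\theta^{-1/2})\log\theta\Big)^{3+4/\alpha_0}\|(\ii\theta-\LL)u\|_\infty .$$
\end{proposition}

\begin{proof}
The idea is as follows. If $(\ii\theta-\LL)u$ is small, then $u(X_t)$ rotates with speed $\theta$ while making only small jumps. Comparing averages of $u$ over a chain of balls will show that this is impossible.

Let $\|u\|_\infty=1$ and $f=(\ii\theta-\LL)u$. Put
$$N=\big\lceil C_0\big(1+\rho(2\theta^{-1/2})\log\theta\big)\big\rceil,\qquad T=\frac{(N+1)\pi}\theta,\qquad K=(C_1N^2)^{1/\alpha_0},$$
with large constants $C_0$ and $C_1$ fixed below. Note that $N\le C\log\theta$. We show that every $\delta$ with $T\|f\|_\infty<\delta\le10^{-5}$ satisfies
\begin{equation}\label{goal}
\delta\ge cN^{-2}K^{-2}.
\end{equation}
This implies $\|f\|_\infty\ge c\,\theta N^{-3-4/\alpha_0}$, which is the assertion.

(1) \emph{A martingale with small variance.} Choose $x_0$ with $|u(x_0)|^2\ge1-\delta$, and work under $\Pp=\Pp^{x_0}$. The process
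$$M_t=e^{-\ii\theta t}u(X_t)+\int_0^te^{-\ii\theta s}f(X_s)\,ds,\qquad 0\le t\le T,$$
is a c\`adl\`ag martingale bounded by $1+\delta$. Hence
$$\Ee|M_T-M_0|^2=\Ee|M_T|^2-|u(x_0)|^2\le4\delta.$$
Let $Q(x)=\int|u(x+z)-u(x)|^2J(x,z)\,dz$. By the L\'evy system,
$$\Ee\int_0^TQ(X_s)\,ds=\Ee\sum_{s\le T}|\Delta M_s|^2\le4\delta .$$
By the inequalities of Doob and Markov, each of the following two statements holds with probability at least $7/8$:
\begin{equation}\label{good1}
\sup_{t\le T}|u(X_t)-e^{\ii\theta t}u(x_0)|\le\frac1{10},\qquad \int_0^TQ(X_s)\,ds\le32\delta .
\end{equation}

(2) \emph{Scales and clocks.} By \eqref{exit}, the probability of leaving the closed ball $\overline B(x_0,\theta^{-1/2})$ by time $T$ is at most $CT\theta^{\alpha_2/2}$. This is at most $1/8$ for large $\theta$. Let $\alpha_-$ and $\alpha_+$ be the infimum and the supremum of $\alpha$ on this ball. For $0\le j\le N$, put
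$$r_j=2^{-j}(2T)^{1/\alpha_+},\qquad \mu_j(ds)=r_j^{-\alpha(X_s)}\,ds .$$
For large $\theta$ we have $Kr_0\le1/2$. Clearly $\mu_{j-1}\le\mu_j\le4\mu_{j-1}$. Moreover,
$$\theta r_N^{\alpha_-}\le2\pi(N+1)\,2^{-N\alpha_0}\,\theta^{(\alpha_+-\alpha_-)/\alpha_0}\le\frac1{10}$$
if $C_0$ is large enough. So, if the path stays in the ball up to time $T$, then
\begin{equation}\label{good2}
\mu_0([0,T])\le\frac12,\qquad \mu_N(ds)\ge10\,\theta\,ds\quad\text{on }[0,T].
\end{equation}

For $0\le k\le N$, let $t_k=k\pi/\theta$. Let $I_{k,j}=[t_k,\sigma_{k,j}]$, where
$$\sigma_{k,j}=T\wedge\inf\{t\ge t_k:\mu_j([t_k,t])\ge1\}.$$
Let $B_{k,j}=\overline B(X_{t_k},Kr_j)$. By the Markov property and \eqref{exit}, the path leaves $B_{k,j}$ during $I_{k,j}$ with probability at most $CK^{-\alpha_0}$. If $C_1$ is large, then with probability at least $7/8$,
\begin{equation}\label{good3}
X_s\in B_{k,j}\quad\text{for all }s\in I_{k,j}\text{ and all }0\le k,j\le N .
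\end{equation}
There is therefore a path satisfying \eqref{good1}, \eqref{good2} and \eqref{good3}. We fix one.

(3) \emph{Comparison of averages.} Let $a_{k,j}$ be the average of $u$ over $B_{k,j}$. For $x\in B_{k,j}$, the lower bound on $J$ and Jensen's inequality give
$$Q(x)\ge cK^{-2}r_j^{-\alpha(x)}|u(x)-a_{k,j}|^2.$$
Hence, by \eqref{good1} and \eqref{good3},
\begin{equation}\label{L2}
\int_{I_{k,j}}|u(X_s)-a_{k,j}|^2\,\mu_j(ds)\le\epsilon^2:=CK^2\delta .
\end{equation}
By the triangle inequality in $L^2$, we obtain the following rule:
\begin{equation}\label{rule}
\mu_{j\wedge j'}(I_{k,j}\cap I_{k',j'})\ge\tfrac14\quad\Longrightarrow\quad|a_{k,j}-a_{k',j'}|\le4\epsilon .
\end{equation}

Let $j(k)$ be the least $j$ with $\mu_j([t_k,T])\ge1$. By \eqref{good2}, $1\le j(k)\le N$. Also $j(k)$ is non-decreasing in $k$. As there are $N+1$ values of $k$, there is $k<N$ with $j(k)=j(k+1)=:j_*$.

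Let $l\in\{k,k+1\}$ and $j_*\le j\le N$. Then $I_{l,j}\subset I_{l,j-1}$ and $\mu_{j-1}(I_{l,j})\ge\frac14\mu_j(I_{l,j})=\frac14$. Applying \eqref{rule} at most $N$ times gives
$$|a_{l,N}-a_{l,j_*-1}|\le4N\epsilon.$$
Next, $I_{k,j_*-1}=[t_k,T]$ contains $I_{k+1,j_*-1}=[t_{k+1},T]$, and the latter has $\mu_{j_*-1}$-measure at least $\frac14$. One more application of \eqref{rule} yields
$$|a_{k,N}-a_{k+1,N}|\le(8N+4)\epsilon .$$

On the other hand, $\mu_N(I_{l,N})=1$, and $I_{l,N}$ has length at most $1/(10\theta)$ by \eqref{good2}. So \eqref{L2} and \eqref{good1} give
$$|a_{l,N}-(-1)^lu(x_0)|\le\epsilon+\tfrac15,\qquad l=k,k+1.$$
Thus $2|u(x_0)|\le(8N+6)\epsilon+\frac25$. Since $|u(x_0)|\ge\frac9{10}$, we get $\epsilon\ge1/(10N)$. This is \eqref{goal}.
\end{proof}

\begin{lemma}\label{diff}
For $0<t\le1$, the operator $P_t$ maps $\mathscr B_0$ into $D(\LL)$, and $\|\LL P_t\|\le C\ell(t)/t$.
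\end{lemma}

\begin{proof}
We follow the usual contour argument for differentiable semigroups; see \cite[Section 2.4]{Pa}. Let $q=0$ if $\ell\equiv1$, and $q=3+4/\alpha_0$ otherwise. By Proposition \ref{imag} and complex conjugation,
$$\|u\|_\infty\le\frac{W(\theta)}{|\theta|}\|(\ii\theta-\LL)u\|_\infty,\qquad W(\theta):=C(\log|\theta|)^q,\quad|\theta|\ge\theta_0 .$$
The spectrum of $\LL$ lies in $\{\mathrm{Re}\,\zeta\le0\}$, and boundary points of the spectrum are approximate eigenvalues. So $\ii\theta$ belongs to the resolvent set. By a Neumann series,
$$\|(\zeta-\LL)^{-1}\|\le\frac{2W(\theta)}{|\theta|}\quad\text{if }\ \mathrm{Im}\,\zeta=\theta,\ \ |\mathrm{Re}\,\zeta|\le\frac{|\theta|}{2W(\theta)} .$$
We may enlarge $\theta_0$ so that $|\theta|\ge2W(\theta)$ for $|\theta|\ge\theta_0$.

Let $\mathcal C$ consist of the two curves $\zeta=\ii\theta-|\theta|/(2W(\theta))$, $|\theta|\ge\theta_0$, joined by horizontal segments to the part $|\mathrm{Im}\,\zeta|\le\theta_0$ of the line $\mathrm{Re}\,\zeta=1$. In the Laplace inversion formula on $D(\LL)$, the resolvent bound allows us to move this line to $\mathcal C$. By density,
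$$P_t=\frac1{2\pi\ii}\int_{\mathcal C}e^{\zeta t}(\zeta-\LL)^{-1}\,d\zeta\quad\text{on }\mathscr B_0 .$$
The integral converges absolutely after multiplying the integrand by $\zeta$. So $P_t$ maps into $D(\LL)$, and
$$\|\LL P_t\|\le C+C\int_{\theta_0}^\infty W(\theta)e^{-t\theta/(2W(\theta))}\,d\theta .$$
Put $\Lambda=(\log(e/t))^q$ and substitute $\theta=s\Lambda/t$. Then $W(\theta)\le C\Lambda(1+\log^+s)^q$, so the integral is at most $C\Lambda^2/t=C\ell(t)/t$.
\end{proof}

\begin{proof}[End of the proofs of Theorems $\ref{main}$ and $\ref{bass}$]
Let $f\in\mathscr B_0$ be real and $u=P_tf$. For every $\lambda>0$ we have $u=R_\lambda(\lambda u-\LL u)$. Take $\lambda=\lambda_0\ell(t)/t$. By Lemma \ref{diff},
$$\|\lambda u-\LL u\|_\infty\le C\lambda\|f\|_\infty.$$
Now \eqref{res} gives \eqref{sem}, and the first estimate of Theorem \ref{bass} gives the last one. By Lemma \ref{visc}, $u$ also satisfies the hypotheses of Theorem \ref{local} in every ball, with $F=C\lambda\|f\|_\infty$. This gives the local statement of Theorem \ref{main}, with a bound that is linear in $\|f\|_\infty$.

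It remains to remove the restriction $f\in\mathscr B_0$. For each of these estimates, the set of functions $f$ with $\|f\|_\infty\le1$ that satisfy it is closed under pointwise convergence. This set contains $\lambda R_\lambda f$ whenever $\|f\|_\infty\le1$. If $f$ is continuous, then $\lambda R_\lambda f\to f$ pointwise as $\lambda\to\infty$. So the set contains all continuous functions bounded by $1$, and hence all Borel functions bounded by $1$.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}
(1) Suppose that such a constant exists. Let $\alpha^k$ be smooth, equal to $\alpha_0$ near $0$ and to $\alpha_2$ outside $B(0,1/k)$. Let $P^k_s$ be the corresponding semigroup, $f(x)=\cos(2x_1)$ and $u^k_s=P^k_sf$. For $s\ge t$, the functions $u^k_s=P^k_tP^k_{s-t}f$ are bounded in $C^\beta$, uniformly in $k$ and $s$.

Until it hits $\overline B(0,1/k)$, the process is the $\alpha_2$-stable process. For that process, points are polar when $d\ge2$. Hence
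$$u^k_s(x)\to e^{-2^{\alpha_2}s}f(x),\qquad x\ne0.$$
For $s\ge t$, the $C^\beta$ bound upgrades this to local convergence in $C^{\beta'}$ for $\alpha_0<\beta'<\beta$.

The function $Lf=-2^{\alpha^k}f$ is uniformly continuous, so it lies in $\mathscr B_0$ by \eqref{exit}, and $f\in D(\LL)$. Thus $\partial_su^k_s=\LL u^k_s=P_s^kLf$, which is continuous in $x$. Apply Dynkin's formula to $u_s^k$ in a small ball about $0$, where $\alpha^k=\alpha_0$. As $u^k_s\in C^\beta$ with $\beta>\alpha_0$, it can be mollified in that formula. Letting the radius tend to $0$ gives $\LL u^k_s(0)=-(-\Delta)^{\alpha_0/2}u^k_s(0)$. Therefore
$$u^k_{t+1}(0)-u^k_t(0)=-\int_t^{t+1}(-\Delta)^{\alpha_0/2}u^k_s(0)\,ds .$$
Letting $k\to\infty$ gives $2^{\alpha_2}=2^{\alpha_0}$, a contradiction.

(2) Let $v(y)=|y|^\gamma\sin(\log|y|)$ and $v(0)=0$. For $y\ne0$, let $S(y,r)$ be the mean of $v(y+z)-v(y)$ over $|z|=r$. Put
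$$I_\pm(y)=\int_0^\infty S(y,r)^\pm r^{-1-\alpha}\,dr.$$
As $r\to\infty$, $S(y,r)=r^\gamma(\sin\log r+o(1))$. So $I_\pm$ are finite, positive and continuous on $\R^d\setminus\{0\}$. Both are multiplied by $e^{2\pi(\gamma-\alpha)}$ when $y$ is replaced by $e^{2\pi}y$. Hence $I_-/I_+$ lies between two positive constants.

Set $n(y,z)=I_-(y)/I_+(y)$ if $y\ne0$ and $S(y,|z|)>0$, and $n(y,z)=1$ otherwise. Then (A1) and (A3) hold, and $Lv(y)=0$ for $y\ne0$. Let $u=\zeta v$, where $\zeta\in C_c^\infty$ equals $1$ on $B(0,2)$. Then $Lu$ is bounded on $B(0,1)\setminus\{0\}$, where $u$ is smooth. The function $u$ is even and equals $\pm|y|^\gamma$ along sequences tending to $0$. So no $C^2$ function touches it at $0$ from either side, and it is not $C^\beta$ near $0$ for $\beta>\gamma$. \qed

\subsection{Proof of Theorem \ref{nonex}}
In both parts, $L$ is a stable generator outside a certain set of positive Lebesgue measure. We show that a solution spends no time in that set. It is then a stable process, which does spend time there.

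(1) Let $s_k=2^{-k}$ and $\epsilon_k=s_k^{(\alpha_2-\alpha_0)/(2d)}$. Define
$$F=\R^d\setminus\bigcup_{k\ge k_0}\,\bigcup_{j\in\Z^d}B(s_kj,s_k\epsilon_k).$$
Since $\sum_k\epsilon_k^d<\infty$, the closed set $F$ has positive measure when $k_0$ is large. Let $\alpha=\alpha_2$ on $F$ and $\alpha=\alpha_0$ elsewhere.

Take an even probability density $\psi\in C_c^\infty(B(0,1))$, and put
$$\varphi_k(x)=\sum_{j\in\Z^d\setminus\{0\}}\widehat\psi(2\pi\epsilon_kj)\,\Big|\frac{2\pi j}{s_k}\Big|^{-\alpha_2}e^{2\pi\ii\<j,x\>/s_k},$$
where $\widehat\psi(\xi)=\int e^{-\ii\<\xi,y\>}\psi(y)\,dy$. This is a real, smooth, periodic function. By the Poisson summation formula,
$$-(-\Delta)^{\alpha_2/2}\varphi_k(x)=1-\sum_{j\in\Z^d}\epsilon_k^{-d}\psi\Big(\frac{x-s_kj}{s_k\epsilon_k}\Big),$$
and the right side equals $1$ on $F$. Since $\sum_j|\widehat\psi(2\pi\epsilon_kj)|\le C\epsilon_k^{-d}$,
$$\|\varphi_k\|_\infty+\|(-\Delta)^{\alpha_0/2}\varphi_k\|_\infty\le Cs_k^{\alpha_2-\alpha_0}\epsilon_k^{-d}=Cs_k^{(\alpha_2-\alpha_0)/2}.$$
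Thus $\varphi_k\to0$ and $L\varphi_k\to\I_F$ uniformly.

For any solution of the martingale problem, it follows that $\Ee\int_0^t\I_F(X_s)\,ds=0$ for all $t$. So $X$ also solves the martingale problem for $-(-\Delta)^{\alpha_0/2}$, and is the $\alpha_0$-stable process. Then $X_s$ has a strictly positive density for $s>0$, and $\Pp(X_s\in F)>0$. This is a contradiction.

(2) Let $N_j=2^{j^2}$ and $e_j(x)=\cos(N_jx_1)$. Let $E$ be the Borel set of all $x$ such that
$$\frac1k\sum_{j=1}^ke_j(x)\to0\quad\text{and}\quad\frac1k\sum_{j=1}^ke_j(x)^2\to\frac12\qquad\text{as }k\to\infty.$$
By the strong law of large numbers for bounded orthogonal sequences, $E$ has full Lebesgue measure. Define
$$n(x,z)=1-\varepsilon\I_E(x)\sum_{j\ge1}e_j(x)\I_{\{1\le N_j|z|<2\}} .$$
The annuli are disjoint, so $|n-1|\le\varepsilon$.

Put $\varphi_j=N_j^{-\alpha}e_j$. Since $n$ is even in $z$,
$$L\varphi_j(x)=-e_j(x)\int(1-\cos z_1)\frac{n(x,z/N_j)}{|z|^{d+\alpha}}\,dz .$$
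Because $N_{j+1}/N_j\to\infty$, all annuli other than the $j$th contribute $o(1)$, uniformly in $x$. Hence
$$L\varphi_j=h_j+o(1),\qquad h_j:=-a\,e_j+\varepsilon a'\,\I_E\,e_j^2 .$$
Here $a$ and $a'$ are the integrals of $(1-\cos z_1)|z|^{-d-\alpha}$ over $\R^d$ and over $\{1\le|z|<2\}$, and both are positive.

For $\psi\in C_c^\infty(\R^d)$,
\begin{align*}
|L(\psi\varphi_j)-\psi L\varphi_j|
&\le|\varphi_jL\psi|+CN_j^{-\alpha}\int\frac{(|z|\wedge1)(N_j|z|\wedge1)}{|z|^{d+\alpha}}\,dz\\
&\le CN_j^{-\alpha/2},
\end{align*}
where we used $N_j|z|\wedge1\le(N_j|z|)^{\alpha/2}$ for $|z|\le1$.

Suppose that a solution exists, and let $\mu(\cdot)=\int_0^1\Pp(X_s\in\cdot)\,ds$. The martingale property gives
$$\Big|\int L(\psi\varphi_j)\,d\mu\Big|\le2\|\psi\varphi_j\|_\infty\to0.$$
So $\int\psi h_j\,d\mu\to0$ for all $\psi\in C_c^\infty(\R^d)$. The $h_j$ are uniformly bounded, so the same holds for all $\psi\in L^1(\mu)$. Take $\psi=\I_E$ and pass to Ces\`aro means. By the definition of $E$ and bounded convergence,
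$$0=\lim_{k\to\infty}\int_E\frac1k\sum_{j=1}^kh_j\,d\mu=\frac{\varepsilon a'}2\,\mu(E).$$
Thus $\mu(E)=0$. On $[0,1]$, $X$ then solves the martingale problem with $n\equiv1$, so it is a stable process and $\mu$ is absolutely continuous. Since $E$ has full Lebesgue measure, $\mu(E)=1$. This contradiction completes the proof. \qed

\end{document}
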